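\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[linesnumbered,algoruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\mig}{\mathrm{mig}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\bM}{\bar{M}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}

\title{The Power of Clairvoyance in Dynamic Storage Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{Dynamic Storage Allocation}, each arriving item needs a contiguous range of addresses until it departs, and the highest address used is compared with the peak live volume $M$. For integer sizes the optimal competitive ratio is $\Theta(\log M)$. Does it help if every item announces its duration? Since 2000 the ratio in this model has been known to lie between $\Omega(\log M/\log\log M)$ and $O(\log M)$. In terms of $\mu$, the longest duration divided by the shortest, the best upper bound has been $O(\log\mu)$.

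We determine the optimal ratio with known durations, including its leading constant. It is $(1+o(1))\frac{\log M}{\log\log M}$ in terms of $M$, and $(1+o(1))\frac{\log\log\mu}{\log\log\log\mu}$ in terms of $\mu$. The algorithms are deterministic, and the lower bounds hold for randomized algorithms.

We also treat \emph{partial compaction}, where an $\alpha$-fraction of the allocated volume may be migrated. The optimal ratio becomes $\Theta(\min\{\frac1\alpha,\frac{\log M}{\log\log M}\})$ with known durations and $\Theta(\min\{\frac1\alpha,\log M\})$ without them. The latter closes the gap left by Bendersky, Cohen and Petrank.
\end{abstract}

\section{Introduction}

This paper is about online \emph{Dynamic Storage Allocation}, the classical model of memory allocation~\cite{Robson71,Robson74,LNO,BCFKKW}. Items $i=1,\dots,n$ are presented one at a time. Item $i$ has an \emph{arrival time} $a_i$, with $a_1\le\dots\le a_n$, a \emph{size} $s_i>0$ and a \emph{duration} $d_i>0$. It is \emph{live} from its arrival until its \emph{departure time} $e_i=a_i+d_i$. Departures at time $t$ are processed before arrivals at time $t$. When item $i$ arrives, the algorithm must give it an interval $[y,y+s_i)\subseteq[0,\infty)$ that is disjoint from the intervals of the other live items. The \emph{cost} is the largest right endpoint ever used.

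The \emph{volume} of a set of items is their total size, and $M$ denotes the largest volume that is ever live at once. An algorithm is \emph{$R$-competitive} on a family of instances if its expected cost is at most $R\cdot M$ on each of them. The best offline allocation has cost $\OPT\in[M,3M]$~\cite{Gergov}. We use four more parameters of an instance:
\begin{itemize}
\item $\sigma=\max_i s_i/\min_i s_i$ and $\mu=\max_i d_i/\min_i d_i$;
\item $\rho$, the largest number of simultaneously live items;
\item $\tau$, the largest number of distinct durations among simultaneously live items.
\end{itemize}
Always $\tau\le\rho\le n$, and for integer sizes $\sigma,\rho\le M$. We write $\log$ for the base-$2$ logarithm.

In the usual \emph{non-clairvoyant} model, the algorithm learns $d_i$ only when item $i$ departs. For integer sizes the optimal deterministic ratio is then $\Theta(\log M)$~\cite{Robson71,Robson74}. For randomized algorithms, Luby, Naor and Orda~\cite{LNO} proved a lower bound of $\Omega(\log M/\log\log M)$, which Bender et al.~\cite{BCFKKW} recently raised to $\Omega(\log M)$.

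In the \emph{clairvoyant} model, $d_i$ is revealed at time $a_i$, as it is when a range of frequencies is reserved for a stated period. Naor, Orda and Petruschka~\cite{NOP} introduced this model in 1997 and gave an $O(\min\{\log\mu,\log\tau\})$-competitive algorithm. Kalyanasundaram and Pruhs~\cite{KP} then showed that the randomized lower bound $\Omega(\log M/\log\log M)$ persists with known durations. We know of no later progress on either side; see also the account in~\cite{BCFKKW}. So it has remained open whether durations give any asymptotic advantage in terms of $M$, and whether $\log\mu$ is the right dependence on $\mu$.

\begin{quote}
\emph{What is the optimal competitive ratio of storage allocation with known durations?}
\end{quote}

Another way to limit fragmentation is to \emph{migrate} live items to new addresses. An algorithm has \emph{migration budget} $\alpha\in[0,1]$ if on every instance the expected total size of its migrations is at most $\alpha\sum_i s_i$. This is the partial compaction model of Bendersky and Petrank~\cite{BP}, who gave a non-clairvoyant algorithm with ratio $O(1/\alpha)$. They also proved lower bounds, which Cohen and Petrank~\cite{CP} strengthened. These do not match the upper bound $O(\min\{1/\alpha,\log\sigma\})$. For example, at $\alpha=1/\log\sigma$ the best lower bound we know of has order $\log\sigma/\log\log\sigma$. For Dynamic Bin Packing, the corresponding tradeoff was found by Mellou, Molinaro and Zhou~\cite{MMZ}, whose hard instance we adapt in our lower bounds.

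\begin{quote}
\emph{How does the optimal ratio, with or without durations, depend on the migration budget?}
\end{quote}

\subsection{Our Results}

We answer the first question up to a factor $1+o(1)$, and the second up to a constant factor. For $x\ge16$ let
\[
\Lambda(x)=\frac{\log x}{\log\log x}.
\]
All $o(\cdot)$ terms refer to $x\to\infty$, and $1/\alpha=\infty$ when $\alpha=0$. Our lower bounds use an oblivious adversary. They hold even if the algorithm is given a bound $\bM\ge M$ in advance and only has to keep its expected cost below $R\cdot\bM$.

\medskip\noindent\textbf{Known durations.} Our main result is that clairvoyance breaks the logarithmic barrier.

\begin{thm}\label{thm:upper}
Let $x\ge16$, and fix any one of the three conditions
\[
\sigma\le x,\qquad \tau\le x,\qquad \log\mu\le x .
\]
There is a deterministic clairvoyant algorithm without migrations that is $(1+o(1))\Lambda(x)$-competitive on the instances satisfying this condition. It does not need to know $M$.
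\end{thm}

If neither $x$ nor the condition is known, doubling gives ratio $O(\Lambda(x))$ whenever $\min\{\sigma,\tau,\log\mu\}\le x$; see Appendix~\ref{app:doubling}. The next theorem shows that Theorem~\ref{thm:upper} is optimal, even if all three conditions hold and a few migrations are allowed.

\begin{thm}\label{thm:lower}
Let $x\ge16$, and consider the instances with integer sizes in which $\sigma$, $n$, $M$ and $\log\mu$ are all at most $x$. On these instances, every randomized clairvoyant algorithm with migration budget $\alpha$ has competitive ratio $\Omega(\min\{1/\alpha,\Lambda(x)\})$. If $\alpha=o(1/\Lambda(x))$, the ratio is at least $(1-o(1))\Lambda(x)$.
\end{thm}

For $\alpha=0$, a lower bound of this order is due to~\cite{KP}. Theorem~\ref{thm:lower} adds the leading constant and the migrations. The two theorems give the following.\footnote{When sizes are integers, rounding all addresses down preserves disjointness, so the addresses may be taken to be integers too.}

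\begin{cor}\label{cor:main}
For clairvoyant algorithms without migrations, deterministic or randomized, the optimal competitive ratio is
\[
(1+o(1))\,\frac{\log M}{\log\log M}\quad\text{in terms of $M$ (integer sizes),}\qquad
(1+o(1))\,\frac{\log\log\mu}{\log\log\log\mu}\quad\text{in terms of $\mu$.}
\]
\end{cor}

The second bound improves exponentially on the $O(\log\mu)$ of~\cite{NOP}. Both remain valid, with the same leading constant, if the cost is compared with $\OPT$ in place of $M$ (Section~\ref{sec:known}).

\medskip\noindent\textbf{Partial compaction.} Since ratio $O(1/\alpha)$ is achievable~\cite{BP}, Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the clairvoyant tradeoff is $\Theta(\min\{1/\alpha,\Lambda(x)\})$. Our lower bound argument also settles the non-clairvoyant tradeoff.

\begin{thm}\label{thm:compaction}
Let $x\ge2$ and $D\ge1$. On the instances with $\min\{\sigma,\rho\}\le x$ and $\mu\le D$, the optimal competitive ratio of non-clairvoyant algorithms with migration budget $\alpha$, deterministic or randomized, is $\Theta(\min\{1/\alpha,\,D,\,\log x\})$.

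Moreover, for integer sizes in $[1,x]$, arbitrary durations, and any given bound $\bM\ge x$ on the live volume, the optimal worst-case cost is $\Theta(\bM\cdot\min\{1/\alpha,\log x\})$.
\end{thm}

The second statement is the setting of~\cite{BP,CP}. For integer sizes, the optimal ratios are now as follows.
\begin{itemize}
\item \textbf{(From \cite{Robson71,Robson74,BCFKKW})} No durations, no migrations: $\Theta(\log M)$.
\item \textbf{(New)} Durations, no migrations: $(1+o(1))\Lambda(M)$.
\item \textbf{(New)} No durations, budget $\alpha$: $\Theta(\min\{1/\alpha,\log M\})$.
\item \textbf{(New)} Durations, budget $\alpha$: $\Theta(\min\{1/\alpha,\Lambda(M)\})$.
\end{itemize}
We do not determine the constants in the last two lines for general $\alpha$.

\subsection{Technical Overview}\label{sec:overview}

The bin packing algorithm of~\cite{MMZ} labels a bin \emph{Bad} until it has once been almost full, and \emph{Good} from then on. There are few Bad bins by construction, and the Good bins are counted by volume. The count is valid because a Good bin that becomes sparse is emptied by migration. Our accounting for \emph{pages} of memory is similar and borrows these labels, but relies on departure times rather than migrations: we choose the items that share a page so that few of the Good pages in use have lost any item.

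\medskip\noindent\textbf{Known durations do help (Section~\ref{sec:large}).}
The standard $O(\log\sigma)$ bound spends $O(M)$ space on each factor of $2$ in size. We spend $(1+o(1))M$ on each \emph{band} of sizes, which spans a factor $K=(\log x)^{1-o(1)}$. Call an arriving item \emph{covered} if earlier items of its band, of volume at least about $\theta M$, will outlive it. While a covered item is live, its band holds a $\theta$-fraction of the peak volume. At most $1/\theta$ bands can do so at once, so all covered items can share a small amount of space.

The other items of a band fill pages in order of arrival. Consider the most recent of them that has departed. Later pages have lost nothing and are counted by volume. Each earlier page still in use contains an item that outlived it, and there are few such items because it was not covered. Treating a type of item differently once its volume passes a threshold is reminiscent of the hybrid algorithm of Azar and Vainstein~\cite{AV} for clairvoyant bin packing.

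\medskip\noindent\textbf{Small items need only $O(M)$ space (Section~\ref{sec:small}).}
Items larger than $M/x$ have size ratio at most $x$, so it remains to store the smaller ones. For $\tau\le x$ it suffices to give each duration its own pages, in the spirit of~\cite{NOP}. For $\log\mu\le x$ we attach pages to the dyadic intervals of time. An item descends towards its departure time and stops at the first interval that has no Good page. Only the $O(\log\mu)$ intervals containing the current time can hold pages that have lost items. There may be many Bad pages, but all except two are charged to a Good page at the parent interval.

\medskip\noindent\textbf{Few migrations do not help (Section~\ref{sec:lower}).}
The lower bound of~\cite{MMZ} releases identical items and makes each one long-lived with probability somewhat above $\alpha$, so that the algorithm cannot afford to move the survivors. We use such a batch in each of $L$ stages of growing size, and show that the stages must occupy nearly disjoint addresses. Stages with random departures come from~\cite{LNO,BCFKKW}, and counting survivors in aligned cells follows~\cite{BCFKKW}. Keeping regions too dense to evacuate is also the strategy of the adaptive adversaries in~\cite{BP,CP}. To hide the survivors from a clairvoyant algorithm, we choose departure times by binary search, a standard device in online lower bounds~\cite{Littlestone,BBDEL}.

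\subsection{Additional Related Work}

\noindent\textbf{Offline storage allocation.} Gergov~\cite{Gergov} computes an allocation of cost at most $3M$. Buchsbaum et al.~\cite{BKKRT} give a $(2+\e)$-approximation, and show that $\OPT$ approaches $M$ when all items are small compared with $M$.

\medskip\noindent\textbf{Other relaxations.} Bender et al.~\cite{BCFKKW} show that the ratio drops to $\Theta(\log\log M)$ if items may be split into a constant number of pieces on aggregate. If the migrated volume may exceed the allocated volume, cost $(1+\e)M$ is achievable. Jin~\cite{Jin} obtains this with expected overhead polylogarithmic in $1/\e$.

\medskip\noindent\textbf{Dynamic Bin Packing.} For the total active time objective, the optimal deterministic ratio is $\Theta(\mu)$ without durations (see~\cite{MMZ}) and $\Theta(\sqrt{\log\mu})$ with them~\cite{AV}. Migrating an $\alpha$-fraction of the items, or of the volume, gives ratio about $1/\alpha$~\cite{MMZ}. That problem has no contiguity constraint, and its guarantees do not transfer to ours.

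\section{Known Durations Do Help}\label{sec:large}

This section proves Theorem~\ref{thm:upper} for $\sigma\le x$, and reduces the other two cases to storing small items.

Let $M_i$ be the largest live volume seen up to and including the arrival of item $i$. Let $\tM_i$ be the smallest integer power of $2$ that is at least $M_i$. A \emph{phase} is a maximal run of items with the same value $\tM=\tM_i$. These values at least double from phase to phase, and the last one is less than $2M$. Hence
\begin{equation}\label{eq:phases}
\sum_{\text{phases}}\tM\le 4M .
\end{equation}
Under the condition $\sigma\le x$, we call every item \emph{large}. Under the other two conditions, item $i$ is \emph{large} if $s_i>\tM_i/x$ and \emph{small} otherwise.

\subsection{Algorithm}

\noindent\textbf{Pools.} Our algorithms request and release intervals of addresses, called \emph{blocks}, from \emph{pools}. All blocks of a pool have the same length. A pool answers a request with one of its released blocks if it has one. Otherwise it creates a block directly above all blocks created so far by any pool. The \emph{space} of a pool is the total length of the blocks it creates. This equals the largest total length of its blocks that are held at one time. The cost of the algorithm is at most the sum of the spaces of its pools.

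\medskip\noindent\textbf{Pages.} A \emph{page} with threshold $f$ is a block, of length $P$ say, that is filled from left to right without reusing holes. Its \emph{load} is the volume of all items appended to it, live or not. The page is \emph{Bad} while its load is at most $fP$, and \emph{Good} afterwards. Good pages receive no more items. An item of size at most $(1-f)P$ always fits in a Bad page. A block that is released and requested again counts as a new page.

\medskip\noindent\textbf{Large items.} The parameters are an integer $\kappa\ge1$ and $\e\in(0,\frac12]$. Set $K=2^\kappa$ and $\theta=\e^2/K$. For integers $b$ and $c$, an item is in \emph{band} $b$ if its size lies in $(K^b,K^{b+1}]$, and in \emph{class} $c$ if its size lies in $(2^{c-1},2^c]$. Each band consists of $\kappa$ classes. Algorithm~\ref{alg:large} uses two kinds of pools:
\begin{itemize}
\item for each phase, a pool of blocks of length $2\tM$, called \emph{arenas};
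\item for each band $b$, a pool of pages of length $P_b=K^{b+1}/\e$ and threshold $1-\e$, shared by all phases.
\end{itemize}

\begin{algorithm}[ht]
\DontPrintSemicolon
When a large item $i$ of band $b$ and class $c$ arrives:\;
\eIf{the items $j<i$ of band $b$ with $e_j\ge e_i$ have volume at least $\theta\tM_i$}{
 Call $i$ \emph{covered}.\;
 If class $c$ holds no arena of the current phase, request one and cut it into slots of length $2^c$.\;
 Put $i$ in a free slot of that class's arena for the current phase.\;
}{
 Call $i$ \emph{exposed}.\;
 Append $i$ to the Bad page of band $b$, first requesting one if there is none.\;
}
When an arena or a Good page is left without live items, release it.\;
\caption{Large items (parameters $\kappa$, $\e$)}\label{alg:large}
\end{algorithm}

\subsection{Analysis}

We first check that every item fits. An exposed item of band $b$ has size at most $\e P_b$, so it fits in the Bad page. For a covered item of class $c$ we have $2^{c-1}<\tM$, so $2^c\le\tM$ and the arena has exactly $2\tM/2^c$ slots. The live items of class $c$, including the new one, have volume at most $\tM$. There are therefore fewer than $\tM/2^{c-1}$ of them, and a slot is free.

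\begin{lemma}\label{lem:covered}
The pools of arenas have total space at most $8\kappa M/\theta$.
\end{lemma}

\begin{proof}
Fix a phase, and consider the moment just after one of its items is placed. Each held arena of this phase contains a live covered item $i$ of this phase. The items that covered $i$ arrived before it and depart no earlier, so they are live too. Thus the band of $i$ has live volume at least $\theta\tM$.

The total live volume is at most $\tM$, so there are at most $1/\theta$ such bands. They contain at most $\kappa/\theta$ classes, and each class holds at most one arena of the phase. The pool therefore has space at most $2\tM\kappa/\theta$. Summing with~\eqref{eq:phases} proves the lemma.
\end{proof}

The next lemma says that the exposed items of a band need little more than $M$ space, although their sizes vary by a factor of $K$.

\begin{lemma}\label{lem:exposed}
Just after an exposed item $i$ of band $b$ is placed, the held pages of band $b$ have total length at most $(1+4\e)M_i+2P_b$.
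\end{lemma}

\begin{proof}
The band requests a page only when all its previous pages have become Good. So it has at most one Bad page, and its pages are filled one after another in the order of the items.

Let $j$ be the largest index of an exposed item of band $b$ that has departed. Call a page \emph{old} if it was requested before the page of $j$, and \emph{young} if it was requested after it. If there is no such $j$, all pages are young. The Bad page and the page of $j$ contribute at most $2P_b$.

No item of a young page has departed, by the choice of $j$. So each young Good page contains live volume more than $(1-\e)P_b$. These pages have total length at most $M_i/(1-\e)\le(1+2\e)M_i$.

An old page is Good, so if it is held, it contains a live item $j'$. We have $j'<j$ and $e_{j'}>a_i\ge e_j$. Since $j$ was exposed, all such items $j'$ together have volume less than $\theta\tM_j\le2\theta M_i$. Each has size more than $K^b$. Hence the held old pages have total length at most
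\[
\frac{2\theta M_i}{K^b}\cdot P_b=\frac{2\theta K}{\e}\,M_i=2\e M_i .
\]
Adding the three contributions gives the bound.
\end{proof}

\begin{lemma}\label{lem:large}
For a suitable choice of $\kappa$ and $\e$, the pools of Algorithm~\ref{alg:large} have total space at most $(1+o(1))\Lambda(x)\cdot M$.
\end{lemma}

\begin{proof}
We only consider bands that contain a large item. They all satisfy $K^b<M$, so $\sum_b 2P_b\le 4KM/\e$. Let $M^{(b)}\le M$ be the maximum of $M_i$ over the large items $i$ of band $b$. We claim that
\begin{equation}\label{eq:bands}
\sum_b M^{(b)}\le\Big(\frac{\log x}{\kappa}+4\Big)M .
\end{equation}
Under the condition $\sigma\le x$, this holds because there are at most $\frac{\log x}{\kappa}+2$ bands. Under the other two conditions, a large item satisfies $M_i\le\tM_i<xs_i$, so $M^{(b)}\le xK^{b+1}$. The bands with $xK^{b+1}\le M$ thus contribute a geometric sum of at most $2M$. The remaining bands satisfy $K^b<M<xK^{b+1}$, and there are at most $\frac{\log x}{\kappa}+2$ of them. This proves~\eqref{eq:bands}.

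By Lemmas~\ref{lem:covered} and~\ref{lem:exposed}, the total space is at most
\[
\Big[(1+4\e)\Big(\frac{\log x}{\kappa}+4\Big)+\frac{4K}{\e}+\frac{8\kappa K}{\e^2}\Big]\,M .
\]
Write $\lambda=\log x\ge4$, and choose $\e=1/\log\lambda$ and $\kappa=\max\{1,\lfloor\log\lambda-5\log\log\lambda\rfloor\}$. The first term in the bracket is $(1+o(1))\lambda/\log\lambda$. For large $x$ we have $K\le\lambda/\log^5\lambda$, so the other two terms are $O(\lambda/\log^2\lambda)$. Since $\Lambda(x)=\lambda/\log\lambda$, the lemma follows.
\end{proof}

Under the condition $\sigma\le x$ there are no small items, so Lemma~\ref{lem:large} proves that case of Theorem~\ref{thm:upper}.

\section{Small Items Need Only $O(M)$ Space}\label{sec:small}

We now assume $\tau\le x$ or $\log\mu\le x$. The small items of each phase are handled by a separate copy of the algorithm below. That copy has its own pool of pages, of length $2\tM/x$ and threshold $\frac12$. A small item has size at most $\tM/x$, so it fits in any Bad page.

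\subsection{Algorithm}

\noindent\textbf{Case 1: $\tau\le x$.} Each page is dedicated to one duration. An item is appended to the Bad page of its duration, and one is requested if none is held. A page, Good or Bad, is released as soon as it has no live item.

\medskip\noindent\textbf{Case 2: $\log\mu\le x$.} Let $h=2\lceil x\rceil$. Once the first item of the instance has arrived, take $d_1/2^{\lceil x\rceil}$ as the unit of time. All durations then lie in $[1,2^h]$.

A \emph{node} of level $\ell\in\{0,\dots,h\}$ is a time interval $(m2^\ell,(m+1)2^\ell]$ with $m$ an integer. Under inclusion the nodes form a forest of binary trees, with roots at level $h$ and leaves at level $0$. Algorithm~\ref{alg:tree} attaches each page to a node.

\begin{algorithm}[ht]
\DontPrintSemicolon
When a small item $i$ arrives:\;
\Begin{
 Let $v$ be the root that contains $e_i$.\;
 \While{$v$ is not a leaf and $v$ holds a Good page}{Replace $v$ by its child that contains $e_i$.\;}
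 Append $i$ to the Bad page of $v$, first requesting one if there is none.\;
}
When time reaches the right endpoint of a node, release its pages before processing arrivals.\;
\caption{Small items of one phase, when $\log\mu\le x$}\label{alg:tree}
\end{algorithm}

An item stored at a node departs within that node's interval, so the released pages contain no live items.

\subsection{Analysis}

Fix a phase, and consider the moment just after one of its small items is placed. Let $t$ be the current time. So far the live volume has never exceeded $\tM$, and a Good page has load more than $\tM/x$. This gives the volume bound that both cases use:
\begin{itemize}
\item[$(*)$] If all items appended to a set of Good pages were live at one common moment, now or earlier, then the set has at most $x$ pages.
\end{itemize}

\begin{lemma}\label{lem:tau}
In Case 1, at most $3x$ pages of the phase are held.
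\end{lemma}

\begin{proof}
Each held page has a live item, so at most $\tau$ durations hold pages. Fix one of them. It has at most one Bad page. Its pages are filled one after another, and its items depart in order of arrival. So if a page has lost an item, all earlier pages of this duration have been released. Hence only its oldest held page can have lost an item.

After setting aside two pages per duration, we are left with Good pages whose items are all live. By $(*)$, the total is at most $2\tau+x\le3x$.
\end{proof}

\begin{lemma}\label{lem:tree}
In Case 2, at most $13x$ pages of the phase are held.
\end{lemma}

\begin{proof}
Every node holds at most one Bad page. A node that is not a leaf holds at most one page in total, since items pass through it once that page is Good. Also, every node $(u,w]$ that holds a page has $w>t$. We bound the number $G$ of held Good pages by distinguishing three kinds of nodes.
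\begin{itemize}
\item \emph{Nodes with $u\ge t$.} Their items depart after $t$, so they are all live. By $(*)$, these nodes hold at most $x$ Good pages together.
\item \emph{Non-leaves with $u<t<w$.} There is at most one on each of the levels $1,\dots,h$, so they hold at most $h$ pages.
\item \emph{A leaf with $u<t<w=u+1$.} There is at most one. Each of its items $j$ has $e_j\in(u,u+1]$ and $d_j\ge1$, so $a_j\le u<e_j$. These items were all live at time $u$, and by $(*)$ the leaf holds at most $x$ Good pages.
\end{itemize}
Thus $G\le2x+h\le4x+2$.

Now consider the Bad pages. Every departure time seen so far is at most $t+2^h$. So a root that holds a page meets $(t,t+2^h]$, and there are at most two such roots. If any other node holds a Bad page, its parent held a Good page when that page was requested. The parent still holds it, because the parent's interval ends no earlier than the child's. A node has at most two children, so there are at most $2G+2$ Bad pages.

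The total is at most $3G+2\le12x+8\le13x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemmas~\ref{lem:tau} and~\ref{lem:tree}, the pool for the small items of a phase has space at most $13x\cdot2\tM/x=26\tM$. By~\eqref{eq:phases}, these pools have total space at most $104M$. Adding the bound of Lemma~\ref{lem:large}, all pools together have space at most $(1+o(1))\Lambda(x)\cdot M$.
\end{proof}

\section{Few Migrations Do Not Help}\label{sec:lower}

We derive Theorem~\ref{thm:lower} and the lower bounds of Theorem~\ref{thm:compaction} from one lemma. We write $\cost$ for the cost of an algorithm and $\mig$ for the total size of its migrations.

\subsection{Staged Instances}

Fix integers $L\ge1$ and $g,k\ge2$, and a number $\delta\in(0,1]$. Let $B=g^2k$, and let $V$ be a positive multiple of $B^{L-1}$.

A \emph{staged instance} is a random instance made of consecutive stages $j=1,\dots,L$. Stage $j$ consists of $V/z_j$ items of size $z_j=B^{j-1}$, all with the same arrival time $t_j$. For $1\le r\le L-j$, an item of stage $j$ \emph{survives $r$ stages} if it is live when stage $j+r$ arrives. We require numbers $p_1,\dots,p_{L-1}$ with two properties.
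\begin{itemize}
\item[(P1)] Let $u$ be an item of stage $j$, and let $1\le r\le L-j$. Condition on the algorithm's random bits, on everything revealed to it up to and including the arrival of $u$, and on which earlier items of stage $j$ survive $r$ stages. Then $u$ survives $r$ stages with probability $p_r$.
\item[(P2)] For every $r$, we have $p_r\ge\delta$ and $p_rk^r\ge14\,r\ln k$.
\end{itemize}
Let $\eta=\frac4{g-1}+\frac1{k-1}$. The instance has total volume $LV$. The lemma says that when $\eta$ is small, an algorithm needs almost this much space unless it pays for migrations.

\begin{lemma}\label{lem:blocking}
On a staged instance, every online algorithm satisfies
\[
\E\,\cost\ \ge\ (1-\eta)LV-\frac2\delta\,\E\,\mig .
\]
\end{lemma}

\begin{proof}
The \emph{home} of an item is the interval it receives on arrival. An item is \emph{fixed} if it is never migrated. It is \emph{overwritten} if its home meets the home of an item of a later stage.

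The items of one stage are live simultaneously, so its fixed items have disjoint homes. It follows that the items that are fixed and not overwritten have pairwise disjoint homes, across all stages. The cost is at least their volume. It therefore suffices to show, for each stage $j$, that
\begin{equation}\label{eq:stage}
\E\,[\text{volume of migrated or overwritten items of stage $j$}]\ \le\ \eta V+\frac2\delta\,\E\,W_j,
\end{equation}
where $W_j$ is the volume of the migrated items of stage $j$. Indeed, $\sum_jW_j\le\mig$.

Fix $j$. For $1\le r\le L-j$ let
\[
\ell_r=z_j(gk)^r=z_{j+r}/g^r,
\]
and call the intervals $[m\ell_r,(m+1)\ell_r)$, for $m=0,1,\dots$, the \emph{$r$-cells}. Any two cells are disjoint or nested. An item of stage $j$ \emph{belongs} to a cell if the left endpoint of its home lies in that cell. For an $r$-cell $C$, let $N(C)$ be the number of items of stage $j$ that belong to $C$, and let $S(C)$ be the number of those that survive $r$ stages. We call $C$
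\begin{itemize}
\item \emph{light} if $N(C)<k^r$;
\item \emph{unlucky} if $N(C)\ge k^r$ and $S(C)<p_rN(C)/2$;
\item \emph{costly} if at least $\delta N(C)/2$ of its items are migrated.
\end{itemize}

\begin{claim}\label{claim:unlucky}
The expected volume of the items that belong to unlucky $r$-cells is at most $V/k^r$.
\end{claim}

\begin{proof}
Write $p=p_r$. Expose the items of stage $j$ in order, first the home of an item and then whether it survives $r$ stages. With $N$ and $S$ counting the items exposed so far, let
\[
Z(C)=2^{-S(C)}(1-p/2)^{-N(C)},\qquad \Phi=\sum_{r\text{-cells }C:\ N(C)\ge1}Z(C).
\]
The home of the next item, and the homes of all previous items, are determined by the information in (P1). The next item multiplies the value $Z$ of its cell by a factor with conditional mean
\[
\frac{(1-p)+p/2}{1-p/2}=1 .
\]
So the conditional expected increase of $\Phi$ is $1$ if that cell was empty, and $0$ otherwise. At the end, $\E\,\Phi\le V/z_j$.

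An unlucky cell with $N=N(C)$ has $Z(C)\ge e^{(1-\ln2)pN/2}\ge e^{pN/7}$. The function $e^{pN/7}/N$ increases for $N\ge7/p$, and (P2) gives $N\ge k^r\ge7/p$. Using (P2) again,
\[
\frac{Z(C)}{N}\ \ge\ \frac{e^{pk^r/7}}{k^r}\ \ge\ k^r .
\]
Hence at most $\Phi/k^r$ items belong to unlucky $r$-cells. Each has size $z_j$, which proves the claim.
\end{proof}

Let $u$ be a fixed item of stage $j$ that is overwritten by an item $v$ of stage $j+r$, whose home is $[y,y+z_{j+r})$. Let $C$ be the $r$-cell of $u$. Then $C$ meets the interval $(y-z_j,\,y+z_{j+r})$. There are four cases, and we bound the volume of the items $u$ in each.

\medskip\noindent\emph{Case 1: $C$ is not contained in the home of $v$.} Then $C$ meets $(y-z_j,y)$ or contains the point $y+z_{j+r}$. Since $z_j\le\ell_r$, there are at most three such cells for each $v$. The fixed items of a cell have disjoint homes and $z_j$ divides $\ell_r$, so their volume is at most $\ell_r$. For a given $r$, this case accounts for volume at most $(V/z_{j+r})\cdot3\ell_r=3V/g^r$.

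\medskip\noindent\emph{Case 2: $C$ is contained in the home of $v$ and is light.} The home of $v$ contains at most $g^r$ of the $r$-cells. For a given $r$, this case accounts for volume at most $(V/z_{j+r})\cdot g^r\cdot k^rz_j=V/g^r$.

\medskip\noindent\emph{Case 3: $C$ is unlucky.} For a given $r$, the expected volume is at most $V/k^r$, by Claim~\ref{claim:unlucky}.

\medskip\noindent\emph{Case 4: none of the above.} Then $C$ is contained in the home of $v$, and $S(C)\ge p_rN(C)/2\ge\delta N(C)/2$. Each item counted by $S(C)$ is live when $v$ is placed, and its home meets the home of $v$. So it has been migrated, and $C$ is costly.

The inclusion-maximal costly cells, taken over all $r$, are disjoint. In each of them at least a $\delta/2$ fraction of the items is migrated. Since $2/\delta\ge1$, the items of stage $j$ that belong to a costly cell or are migrated have total volume at most $\frac2\delta W_j$.

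\medskip
Summed over $r\ge1$, the first three cases give at most $\sum_r(4g^{-r}+k^{-r})V\le\eta V$. Together with the last bound, this proves~\eqref{eq:stage}.
\end{proof}

The peak volume of a staged instance is random. To handle algorithms that are promised a bound $\bM\ge V$, we \emph{truncate} the instance. That is, we delete the first stage that would raise the live volume above $\bM$, if there is one, and all later stages.

\begin{lemma}\label{lem:truncate}
Let $q$ be the probability that the staged instance has peak volume above $\bM$. Suppose an algorithm $\cA$ has migration budget $\alpha$ and expected cost at most $H$ on every truncated instance. Then
\[
H\ \ge\ \Big(1-\eta-\frac{2\alpha}\delta-q\Big)LV .
\]
\end{lemma}

\begin{proof}
Define an algorithm $\cA'$ for the full instance. It follows $\cA$ until a stage begins while the live volume exceeds $\bM-V$. From then on it makes no migrations, and places each item directly above all addresses used so far. This switch has probability $q$. Before it, $\cA$ sees the same input as on the truncated instance. So $\cA'$ has $\E\,\cost\le H+qLV$ and $\E\,\mig\le\alpha LV$. Now apply Lemma~\ref{lem:blocking} to $\cA'$.
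\end{proof}

\subsection{Known Durations}\label{sec:known}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Every competitive ratio is at least $1$, so we may assume that $x$ is large and $\alpha\le\frac18$. Let $\lambda=\log x$, and set
\[
g=\lceil\log\lambda\rceil,\qquad k=\lceil28\lambda\ln\lambda\rceil,\qquad L^*=\lfloor\lambda/\log B\rfloor .
\]
Then $\eta=o(1)$ and $\log B=(1+o(1))\log\lambda$, so $L^*=(1-o(1))\Lambda(x)$. Below we choose $L\le L^*$ and $\delta\ge1/\lambda$. Let $V=B^{L-1}$.

\medskip\noindent\textbf{The instance.} Independently label each item \emph{long} with probability $\delta$, and \emph{short} otherwise. Maintain a window $[t^-,t^+]$, initially $[0,1]$. The arrival time $t_j$ is the value of $t^-$ at the start of stage $j$. Each item, in turn, gets the midpoint of the current window as its departure time. If the item is long, this midpoint becomes the new $t^+$. If it is short, the midpoint becomes the new $t^-$.

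The windows are nested and have positive length. So a short item has departed when the next stage arrives, and a long item departs strictly after every arrival time. Thus an item survives $r$ stages exactly when it is long. Its arrival and departure times, and all else revealed before it is placed, depend only on the labels of earlier items. This gives (P1) with $p_r=\delta$. For (P2), we use $k^{r-1}\ge r$ and $k\le\lambda^2$ to get
\[
\delta k^r\ge rk/\lambda\ge28\,r\ln\lambda\ge14\,r\ln k .
\]

The sizes are integers, and $\sigma,n\le B^L\le x$. The window is halved once per item, so all durations lie in $[2^{-n},1]$ and $\log\mu\le x$. We will take $\bM\le5V\le B^L\le x$, so all truncated instances are of the kind named in the theorem. Finally, the peak volume is at most $V$ plus the volume of the long items, whose mean is $\delta LV$. By Markov's inequality,
\[
q\le\frac{\delta LV}{\bM-V}.
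\]

\medskip\noindent\textbf{General $\alpha$.} Take $L=\min\{L^*,\lfloor\frac1{8\alpha}\rfloor\}$, $\delta=1/L$ and $\bM=5V$. Then $q\le\frac14$ and $2\alpha/\delta\le\frac14$. Lemma~\ref{lem:truncate} gives $H/\bM\ge(\frac1{10}-o(1))L=\Omega(\min\{1/\alpha,\Lambda(x)\})$.

\medskip\noindent\textbf{The case $\alpha=o(1/\Lambda(x))$.} Take $L=L^*$, $\delta=\max\{1/\lambda,\sqrt{\alpha/L}\}$ and $\bM=(1+\sqrt{\delta L})V$. Then
\[
\delta L=\max\{L/\lambda,\sqrt{\alpha L}\}=o(1),\qquad \alpha/\delta\le\sqrt{\alpha L}=o(1),\qquad q\le\sqrt{\delta L}=o(1).
\]
Lemma~\ref{lem:truncate} gives $H/\bM\ge(1-o(1))L=(1-o(1))\Lambda(x)$.
\end{proof}

Every truncated instance in this proof has $\OPT\le\bM$. Its last stage and all its short items can use $[0,V)$, one stage after another. The other items are live together with the last stage, so they fit in $[V,\bM)$. Since also $\OPT\ge M$ on every instance, Corollary~\ref{cor:main} holds against $\OPT$ as well.

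\subsection{Unknown Durations}

\begin{proof}[Proof of Theorem~\ref{thm:compaction}]
The upper bounds are simple and appear in Appendix~\ref{app:simple}. For the lower bound take $g=64$ and $k=256$, so that $B=2^{20}$ and $\eta<0.07$. Let
\[
L=\Big\lfloor\min\Big\{\frac1{8\alpha},\ D,\ \frac{\log x}{40}\Big\}\Big\rfloor .
\]
If $L=0$, the claimed bounds are trivial. Otherwise let $\delta=1/L$ and $p_r=\max\{2^{-r},\delta\}$ for $r\ge0$. Let $V\ge B^{2L-1}$ be a multiple of $B^{L-1}$.

Stage $j$ arrives at time $t_j=j$. The durations are independent, take values in $\{1,\dots,L\}$, and satisfy $\Pr(d_i>r)=p_r$ for $0\le r<L$. Item $i$ survives $r$ stages exactly when $d_i>r$. While placing a stage, a non-clairvoyant algorithm has no information about the durations in that stage, so (P1) holds. Property (P2) holds because $p_rk^r\ge128^r\ge14\,r\ln256$.

The live volume after any stage is a sum of independent variables with values in $[0,B^{L-1}]$. Its mean is at most $V\sum_{r=0}^{L-1}p_r\le3V$. So its variance is at most $3VB^{L-1}\le3V^2/B^L$. By Chebyshev's inequality and a union bound over the stages, the peak volume exceeds $4V$ with probability $q\le3L/B^L<0.01$. Also $2\alpha/\delta\le\frac14$. Truncating at $4V$, Lemma~\ref{lem:truncate} gives
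\[
H\ge(1-0.07-0.25-0.01)LV\ge LV/2 .
\]

For the first statement, take $V=B^{2L-1}$. Then $\sigma$, $n$ and the peak volume of a truncated instance are at most $B^{2L}\le x$, and $\mu\le L\le D$. The competitive ratio is at least $H/(4V)\ge L/8$.

For the second statement, omit $D$ from the definition of $L$, and let $V$ be the largest multiple of $B^{L-1}$ with $4V\le\bM$. Since $\bM\ge x\ge B^{2L}$, we have $V\ge B^{2L-1}$ and $V\ge\bM/8$. The sizes are integers in $[1,x]$, and $H\ge L\bM/16$.
\end{proof}

\appendix
\bigskip
\noindent{\LARGE\bf Appendix}

\section{Clairvoyant Allocation with Unknown Parameters}\label{app:doubling}

\begin{lemma}
There is a deterministic clairvoyant algorithm, with no migrations and no advance information, whose cost is $O(\Lambda(x))\cdot M$ whenever $x\ge16$ and $\min\{\sigma,\tau,\log\mu\}\le x$.
\end{lemma}

\begin{proof}
The function $\Lambda$ is continuous, increasing and unbounded on $[16,\infty)$, with $\Lambda(16)=2$. For $R=2,4,8,\dots$ define $x_R$ by $\Lambda(x_R)=R$. List the three algorithms of Theorem~\ref{thm:upper} for $x_2$, then the three for $x_4$, and so on. Give each arriving item to the first algorithm in the list whose condition is satisfied by the instance so far, including that item. All pools create their blocks in one common address space, so their spaces add up.

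Each algorithm receives a sub-instance that satisfies its condition and has peak volume at most $M$. By the proof of Theorem~\ref{thm:upper}, the pools of an algorithm for $x_R$ have total space $O(RM)$. No item goes beyond the first $R$ with $x_R\ge x$, and this $R$ is at most $2\Lambda(x)$. The spaces therefore sum to $O(\Lambda(x))\cdot M$.
\end{proof}

\section{Non-Clairvoyant Upper Bounds}\label{app:simple}

We give one deterministic non-clairvoyant algorithm for each term of the minimum in Theorem~\ref{thm:compaction}. The first two bounds are known, and we include proofs for completeness.

\paragraph{Ratio $O(1/\alpha)$~\cite{BP}.} Place items consecutively, without reusing holes. Let $A$ be the volume that has arrived since the last compaction. After placing an item, if the live volume is at most $\alpha A$, slide all live items down so that they occupy an initial segment, and continue from its end. Each compaction moves at most an $\alpha$-fraction of the volume that arrived since the previous one, so the budget is respected. A compaction leaves a segment of length at most $M$ in use. Before any arrival we have $A\le M/\alpha$, and the new item has size at most $M$. The cost is thus at most $(1/\alpha+2)M$.

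\paragraph{Ratio $O(\log x)$ when $\min\{\sigma,\rho\}\le x$~\cite{Robson71,Robson74,LNO}.} Give each class $c$ a pool of blocks of length $2^c$. Store each item in its own block, and release the block when the item departs. This pool has space at most $\min\{2M,\rho2^c\}$. If $\sigma\le x$, only $O(\log x)$ classes occur. If $\rho\le x$, the classes with $2^c\le M/x$ use space at most $2M$ together, and only $O(\log x)$ other classes occur.

\paragraph{Ratio $O(\mu)$.} Give each phase a pool of pages of length $2\tM$ and threshold $\frac12$. Append each item to the Bad page of its phase, requesting one if there is none. Release a Good page when it has no live item.

A Good page has load more than $\tM$, so its items were not all live when it became Good. Some item therefore arrived and departed while the page was being filled. It follows that consecutive pages of a phase become Good at least $\min_id_i$ time apart. A Good page that is held at time $t$ became Good after time $t-\max_id_i$. So at most $\mu+1$ Good pages and one Bad page of the phase are held at once. By~\eqref{eq:phases}, the cost is at most $8(\mu+2)M$.

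\end{document}
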